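\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathabx}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\TDiff}{\mathrm{TDiff}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\FSW}{\mathrm{FSW}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HMcheck}{\widecheck{H\!M}}
\newcommand{\HMhat}{\widehat{H\!M}}
\newcommand{\HMarrow}{\overrightarrow{H\!M}}

\title[A short proof of non-localization]{A short proof of non-localization for groups of exotic diffeomorphisms of 4-manifolds}
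\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Konno and Mallick states that, once a simply-connected closed
4-manifold is suitably stabilized, each non-zero second homology class has an
infinite-rank group of exotic diffeomorphisms that cannot be supported away from
any surface in that class. We prove this using one exotic diffeomorphism and its
conjugates, without logarithmic transformations or nuclei. A single group works
for all classes of non-negative square. For manifolds of odd signature the
original argument reaches only one sign of the square, and we supply the other.
\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism is called \emph{exotic} when it can be joined to the identity
through homeomorphisms but not through diffeomorphisms. Ruberman found the first
examples in dimension 4 and showed that they can form infinitely generated groups
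\cite{Rub98,Rub99}. Konno and Mallick \cite{KM24} asked whether such a group can
be pushed into a small part of the manifold. Their main theorem produces groups
that cannot even be pushed off a homologically essential surface. The purpose of
this paper is to give a simpler proof of it.

The proof in \cite{KM24} builds on work of Auckly \cite{Auc23}. It moves the class
of the surface into a normal form inside a Gompf nucleus, with separate cases for
the type of the class and of the manifold. It then performs infinitely many
logarithmic transformations, identifies the resulting manifolds after one
stabilization, and computes their basic classes by a surgery formula. The
families adjunction inequality finishes the argument.

We keep the last step and replace the others by symmetry. One commutator has a
non-zero families basic class. By Wall's theorem, every image of this class under
an isometry is a basic class of a conjugate of the commutator. An explicit family
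of reflections gives a sequence of such images whose pairing with \emph{every}
non-zero class tends to infinity. The adjunction inequality then applies to all
surfaces of non-negative square at once.

\subsection{Notations and definitions}

Manifolds are smooth, oriented and connected unless we say otherwise, and surfaces
are closed and smoothly embedded. For a closed 4-manifold $X$, let $\TDiff(X)$ be
the group of diffeomorphisms acting trivially on $H_*(X;\Z)$, and put
\[
G(X)=\pi_0(\TDiff(X))_{\mathrm{ab}}.
\]
We identify $H_2(X;\Z)$ with $H^2(X;\Z)$, and write $\Z^\infty$ for the free
abelian group of countably infinite rank.

\begin{defi}[{\cite[Definition 1.1]{KM24}}]
An element of $G(X)$ \emph{localizes to} a subset $C\subset X$ if it has a
representative supported in $\Int C$. A subgroup localizes to $C$ if all its
elements do.
\end{defi}

\subsection{Non-localization to homology disks}

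We start with the principal application. It contains
\cite[Theorems 1.2 and 1.4]{KM24}, which concern rational homology disks and
cylinders.

\begin{thm}\label{thm: disks}
Let $X$ be a simply-connected closed 4-manifold. For some $N\geq0$, the manifold
$X'=X\#N(\sss)$ has a $\Z^\infty$-summand $\calZ\subset G(X')$ with the following
property. If $C\subset X'$ is a compact topological manifold with $H^2(C;\Q)=0$,
then no infinite-rank subgroup of $\calZ$ localizes to $C$. Moreover, the quotient
of $G(X')$ by the elements that localize to $C$ has a $\Z^\infty$-summand.
\end{thm}

\subsection{Non-localization to surface complements}

The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.20]{KM24}}]\label{thm: main}
Let $X$ be a simply-connected closed 4-manifold. For some $N\geq0$, the manifold
$X'=X\#N(\sss)$ has the following property. To each non-zero
$\alpha\in H_2(X';\Z)$ one can assign a $\Z^\infty$-summand
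$\calZ(\alpha)\subset G(X')$ such that, for every surface $\Sigma$ representing
$\alpha$, no infinite-rank subgroup of $\calZ(\alpha)$ localizes to
$X'\setminus\Sigma$. The assignment satisfies $\calZ(n\alpha)=\calZ(\alpha)$ for
all $n\neq0$.
\end{thm}

The core of our proof is the next statement. In contrast with
\cite[Theorem 1.22]{KM24}, it needs no nucleus, and its summand does not depend on
the homology class.

\begin{thm}\label{thm: core}
Let $M$ be a simply-connected closed indefinite 4-manifold with $b^+(M)\geq2$.
Suppose that $\SW(M,c)$ is odd for some characteristic class $c\neq0$ of formal
dimension $0$. Put $Z=M\#\sss$. Then there is a $\Z^\infty$-summand
$\calZ\subset G(Z)$ such that, for every surface $\Sigma\subset Z$ with
$[\Sigma]\neq0$ and $[\Sigma]^2\geq0$, no infinite-rank subgroup of $\calZ$
localizes to $Z\setminus\Sigma$.
\end{thm}

\subsection{Other remarks}

\begin{rmk}[Odd signature]\label{rmk: odd}
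In \cite{KM24}, classes of negative square are treated by reversing the
orientation. This rests on \cite[Lemma 4.1]{KM24}, which says that both $X'$ and
$-X'$ are once-stabilized symplectic manifolds. A simply-connected symplectic
4-manifold has odd $b^+$, so this forces $b^+(X')$ and $b^-(X')$ to be even. The
lemma therefore cannot hold when $\sigma(X)$ is odd, for example for
$X=\mathbb{CP}^2$. For such $X$ the original argument covers only one sign of
$\alpha^2$.

Sections~\ref{sec: FSW} and~\ref{sec: proof} prove Theorems~\ref{thm: disks}
and~\ref{thm: core}, and all cases of Theorem~\ref{thm: main} within reach of the
original argument. Section~\ref{sec: negative} proves the missing case. It is the
only place where monopole Floer homology is used.
\end{rmk}

\begin{rmk}[Earlier work]
Our commutator is an instance of Ruberman's construction, in the form given by
Baraglia and Konno \cite{BK20}. Using the isometry group to produce infinitely
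many independent invariants is not a new idea; compare \cite[Section 5.1]{KL22}
and the equivariant formulation in \cite[Section 2]{Bar23}. Playing large basic
classes against the adjunction inequality, and the reversal of orientation, come
from \cite{Auc23,KM24}. Proposition~\ref{pro: negative} is a qualitative families
analog of a relation of Ozsv\'ath and Szab\'o \cite{OS00}. The possibility of
approaching non-localization through gluing is mentioned in
\cite[Remark 1.27]{KM24}.
\end{rmk}

\noindent\textbf{Organization.}
Section~\ref{sec: FSW} recalls the invariants and constructs the commutator and
the sequence of classes. Section~\ref{sec: proof} deduces non-localization.
Section~\ref{sec: negative} settles the case left over in odd signature.

\section{Families Seiberg--Witten invariant}\label{sec: FSW}

\subsection{Basics}

Let $Z$ be a simply-connected closed 4-manifold with $b^+(Z)\geq3$. We identify a
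spin$^c$ structure with its first Chern class $c$. Its formal dimension is
\[
d(c)=\tfrac14\bigl(c^2-2\chi(Z)-3\sigma(Z)\bigr).
\]
Suppose $d(c)=-1$, and let $f$ be an orientation-preserving diffeomorphism with
$f^*c=c$. Counting Seiberg--Witten solutions on the fibers of the mapping torus
gives $\FSW(f,c)\in\Z/2$. For $f\in\TDiff(Z)$ the count lifts to an integer, and
we then use this lift. The following facts are standard; see \cite{Rub98} and
\cite[Section 2]{Bar23}.
\begin{itemize}
\item[(F1)] $\FSW(f,c)$ is invariant under isotopy and additive under composition.
In particular it defines a homomorphism $\FSW(-,c):G(Z)\to\Z$.
\item[(F2)] For an orientation-preserving diffeomorphism $h$, we have
$\FSW(hfh^{-1},c)=\pm\FSW(f,h^*c)$. The sign is $+$ exactly when $h$ preserves the
orientation of $H^+(Z)$.
\item[(F3)] For fixed $f\in\TDiff(Z)$, only finitely many $c$ have
$\FSW(f,c)\neq0$.
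\end{itemize}

\subsection{Properties}

Take the product of reflections of the two factors of $\sss$, and isotope it to
fix a ball. Extending by the identity, we obtain a diffeomorphism $\rho$ of any
connected sum $M\#\sss$. It acts by $1$ on $H^2(M)$ and by $-1$ on $H^2(\sss)$.

\begin{thm}[{\cite[Theorem 9.5]{BK20}}]\label{thm: BK}
Let $M$ be simply-connected and closed with $b^+(M)\geq2$, and let $c\in H^2(M)$
be characteristic of formal dimension $0$. Then $c$ has formal dimension $-1$ on
$M\#\sss$, and $\FSW(\rho,c)=\SW(M,c)$ in $\Z/2$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Bar20}}]\label{thm: adjunction}
Let $f\in\TDiff(Z)$ be the identity on a surface $\Sigma$ of genus $g>0$ with
$[\Sigma]^2\geq0$. If $d(c)=-1$ and $\FSW(f,c)\neq0$, then
$|c\cdot[\Sigma]|+[\Sigma]^2\leq 2g-2$.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{Wal64a}}]\label{thm: Wall}
If $M$ is simply-connected, closed and indefinite, then every isometry of
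$H^2(M\#\sss;\Z)$ is induced by a diffeomorphism.
\end{thm}

\subsection{Infinite generation}

The following lemma takes the place of the logarithmic transformations.

\begin{lem}\label{lem: orbit}
Let $L$ be an indefinite unimodular lattice of rank at least $3$, and let
$0\neq c\in L$. The orbit of $c$ under the isometries of $L$ contains a sequence
$c_1,c_2,\dots$ such that $|c_n\cdot\alpha|\to\infty$ for every non-zero
$\alpha\in L$.
\end{lem}

\begin{proof}
By the classification of indefinite forms, $L=\langle a,b\rangle\oplus L_0$ with
$a^2=b^2=0$, $a\cdot b=1$ and $L_0\neq0$. Exchanging $a$ and $b$ if necessary, we
may assume $c\notin\Z a$. For $v\in L_0$ put
\[
e_v=(1-2v^2)a+b+2v .
\]
Then $e_v^2=2$, so $x\mapsto x-(x\cdot e_v)e_v$ is an isometry. For $x\in L$,
consider the polynomial
\[
p_x(v)=x\cdot e_v=x\cdot(a+b)+2\,x\cdot v-2(x\cdot a)\,v^2
\]
on $L_0$. It is constant only if $x\in\Z a$, and it is zero only if $x=0$.
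Enumerate the non-zero vectors of $L$ as $\alpha_1,\alpha_2,\dots$. The polynomial
$\prod_{i\leq n}p_{\alpha_i}\cdot\prod_{|j|\leq n}(p_c-j)$ is non-zero, so it does
not vanish at some $v_n\in L_0$. Put $c_n=c-p_c(v_n)e_{v_n}$. For $n\geq i$,
\[
|c_n\cdot\alpha_i|\geq|p_c(v_n)|\,|p_{\alpha_i}(v_n)|-|c\cdot\alpha_i|
>n-|c\cdot\alpha_i|. \qedhere
\]
\end{proof}

\begin{pro}\label{pro: seed}
Let $M$, $c$ and $Z$ be as in Theorem~\ref{thm: core}. There is $f_0\in\TDiff(Z)$
with the following property. For every $c'$ in the orbit of $c$ under the
isometries of $H^2(Z)$, some conjugate $f$ of $f_0$ has $\FSW(f,c')\neq0$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem: orbit}, the orbit of $c$ under the isometries of $H^2(M)$ is
infinite. As $M$ has finitely many basic classes, $\SW(M,Ac)=0$ for some isometry
$A$. By Theorem~\ref{thm: Wall}, there is a diffeomorphism $h$ of $Z$ with
$h^*=A\oplus1$. This commutes with $\rho^*=1\oplus(-1)$, so
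$f_0=\rho h\rho^{-1}h^{-1}$ lies in $\TDiff(Z)$. By (F1), (F2) and
Theorem~\ref{thm: BK},
\[
\FSW(f_0,c)\equiv\FSW(\rho,c)+\FSW(\rho,Ac)\equiv\SW(M,c)+\SW(M,Ac)\equiv1\pmod 2.
\]
The assertion for general $c'$ follows from Theorem~\ref{thm: Wall} and (F2).
\end{proof}

\begin{lem}\label{lem: summand}
Let $G$ be an abelian group and $\lambda_1,\lambda_2,\ldots:G\to\Z$ non-zero
homomorphisms. Suppose that each element of $G$ is killed by all but finitely many
of them. Then $G$ has a $\Z^\infty$-summand $\calZ$ such that, for every $n_0$,
the group $\calZ\cap\bigcap_{n>n_0}\ker\lambda_n$ has finite rank.
\end{lem}

\begin{proof}
The image of $\lambda=(\lambda_n):G\to\bigoplus_n\Z$ is free. It has infinite
rank, because no coordinate vanishes on it. Choose a section of $\lambda$ over
this image, and let $\calZ$ be the image of the section. Then
$G=\ker\lambda\oplus\calZ$, and $\lambda$ embeds the group in question in
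$\Z^{n_0}$.
\end{proof}

\section{Proof of non-localization}\label{sec: proof}

\begin{proof}[Proof of Theorem~\ref{thm: core}]
Apply Lemma~\ref{lem: orbit} to $c\in H^2(Z)$, and put
$\lambda_n=\FSW(-,c_n):G(Z)\to\Z$. Each $\lambda_n$ is non-zero by
Proposition~\ref{pro: seed}. No class occurs infinitely often among the $c_n$, so
by (F3) each element is killed by all but finitely many $\lambda_n$. Let $\calZ$
be the summand given by Lemma~\ref{lem: summand}.

Let $\Sigma$ have genus $g$, with $[\Sigma]\neq0$ and $[\Sigma]^2\geq0$. Choose
$n_0$ such that $|c_n\cdot[\Sigma]|>2g$ for $n>n_0$. Suppose that $f\in\TDiff(Z)$
is the identity near $\Sigma$. Add a small trivial handle to $\Sigma$ to make the
genus positive, and apply Theorem~\ref{thm: adjunction}. We get
\begin{equation}\label{eq: vanishing}
\lambda_n(f)=0\quad\text{for all }n>n_0.
\end{equation}
Hence every subgroup of $\calZ$ that localizes to $Z\setminus\Sigma$ has finite
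rank.
\end{proof}

As in \cite{KM24}, passing to an arbitrary $X$ requires symplectic geography. We
use a theorem of Hanke, Kotschick and Wehrheim. For $s\in\Z$, let $R_s$ be the
connected sum of $|s|$ copies of $K3$, oriented so that $\sigma(R_s)=16s$.

\begin{thm}[{\cite[Theorem 5]{HKW03}}]\label{thm: HKW}
Fix $s\in\Z$. For every sufficiently large odd $b$, there is a simply-connected
spin symplectic 4-manifold $M_0$ with $\sigma(M_0)=16s$ and $b^+(M_0)=b$ such that
$M_0\#\sss\cong R_s\#r(\sss)$ for some $r$.
\end{thm}

The cited theorem realizes all pairs $(\chi_h,c_1^2)$ in the first quadrant that
lie below a line of slope greater than $8$ and satisfy $c_1^2\equiv8\chi_h$ mod
$16$. The form above is the case $\chi_h=(b+1)/2$, $c_1^2=8\chi_h+16s$.

\begin{lem}\label{lem: geography}
Let $X$ be a simply-connected closed 4-manifold. If $N$ is sufficiently large and
$b^+(X)+N$ is even, then $X\#N(\sss)\cong M\#\sss$ for some $M$ satisfying the
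hypotheses of Theorem~\ref{thm: core}.
\end{lem}

\begin{proof}
Write $\sigma(X)=16s-e$, with $e=0$ if $X$ is spin (by Rokhlin's theorem) and
$e>0$ otherwise. Take $M_0$ as above with $b=b^+(X)+N-1$, and put
$M=M_0\#e\CPbar$. Then
\[
M\#\sss\cong R_s\#e\CPbar\#r(\sss),
\]
where $r\to\infty$ as $N\to\infty$. The manifolds $X$ and $R_s\#e\CPbar$ have the
same signature and type, so they are stably diffeomorphic \cite{Wal64b}. Comparing
$b^+$, we get $M\#\sss\cong X\#N(\sss)$ for large $N$. The manifold $M$ is
symplectic, and for large $N$ it is indefinite with $b^+\geq2$. Its canonical
class $c$ has formal dimension $0$ and $\SW(M,c)=\pm1$ \cite{Tau94}. Finally,
$c\neq0$ because $c^2=2\chi(M)+3\sigma(M)>0$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}, unless $\sigma(X)$ is odd and $\alpha^2<0$]
Take $N\geq4$ large with $b^+(X)+N$ even. By Lemma~\ref{lem: geography} and
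Theorem~\ref{thm: core}, one summand works for all $\alpha\neq0$ with
$\alpha^2\geq0$. If $\sigma(X)$ is even, then $b^+(-X)+N$ is also even. The same
argument for $-X$ then gives a second summand, which works for all $\alpha$ with
$\alpha^2<0$. The sign of $\alpha^2$ is unchanged when $\alpha$ is replaced by
$n\alpha$, so $\calZ(n\alpha)=\calZ(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: disks}]
Take $N$ as in Lemma~\ref{lem: geography} and $\calZ$ as in
Theorem~\ref{thm: core}. By duality,
$H_2(X',X'\setminus C;\Q)\cong H^2(C;\Q)=0$, so
$H_2(X'\setminus C;\Q)\to H_2(X';\Q)$ is onto. Hence some class of positive square
is represented by a possibly disconnected surface in $X'\setminus C$. One of its
components $\Sigma$ has positive square. Anything that localizes to $C$ also
localizes to $X'\setminus\Sigma$, which proves the first assertion. By
\eqref{eq: vanishing}, the $\lambda_n$ with $n>n_0$ descend to the quotient in the
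second assertion, so Lemma~\ref{lem: summand} applies to that quotient.
\end{proof}

\section{Negative squares and family gluing}\label{sec: negative}

We now treat $\alpha^2<0$ without reversing the orientation. As explained in
Remark~\ref{rmk: odd}, this is needed only when $\sigma(X)$ is odd.

\subsection{Tools}

Let $f\in\TDiff(Z)$ and $d(c)=2k-1$ with $k\geq0$. Define $\FSW(f,c)\in\Z$ by
evaluating $U^k$ on the $2k$-dimensional parameterized moduli space, where $U$ is
the usual degree two class \cite{LL01}. Properties (F1)--(F3) still hold, with
(F3) applying to all $k$ at once. Indeed, the mapping tori of $f$, $f'$ and $ff'$
bound a bundle over a pair of pants, and $U$ extends over the resulting cobordism
of moduli spaces. This gives (F1). Property (F2) is the naturality of the
equations, and (F3) is the usual compactness argument. If $f$ fixes a ball, the
family blow-up formula \cite{Liu00} reads
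\begin{equation}\label{eq: blowup}
\FSW(f\#\id,\;c+3E_1+\dots+3E_k)=\pm\FSW(f,c),
\end{equation}
where the left side is computed on $Z\#k\CPbar$ and the $E_i$ are the exceptional
classes.

We use three facts from \cite{KM07}. A spin$^c$ cobordism $W$ from $Y_0$ to $Y_1$
induces a $\Z[U]$-linear map $\HMcheck^*(W):\HMcheck^*(Y_1)\to\HMcheck^*(Y_0)$. If
$b^+(W)\geq2$, it also induces $\HMarrow^*(W):\HMcheck^*(Y_1)\to\HMhat^*(Y_0)$.
\begin{itemize}
\item[(H1)] Suppose that $b^+(W_1)\geq2$, and that spin$^c$ structures on the
composite $W_1\cup W_2$ are determined by their restrictions to the two pieces.
Then $\HMarrow^*(W_1\cup W_2)=\pm\HMarrow^*(W_1)\circ\HMcheck^*(W_2)$
\cite[Section 3.5]{KM07}.
\item[(H2)] Blowing up $W$ and adding $3E$ to the first Chern class multiplies
$\HMcheck^*(W)$ by $\pm U$ \cite[Section 39.3]{KM07}.
\item[(H3)] For a torsion spin$^c$ structure, $\HMcheck^*(Y)\cong\HMhat_*(-Y)$ is
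a finitely generated $\Z[U]$-module. Indeed, $\HMhat_*$ is finitely generated in
each degree and vanishes in high degrees. In low degrees it agrees with
$\overline{H\!M}_*$, where $U$ is invertible \cite[Sections 22 and 35]{KM07}.
\end{itemize}
A 4-manifold $P$ with connected boundary is regarded as a cobordism to $S^3$ by
removing a ball, and $\check1$ denotes the generator of $\HMcheck^*(S^3)$.

\begin{thm}[{\cite[Theorem L (1)]{Lin22}}]\label{thm: Lin}
Let $Z=K\cup P$ be split along a connected 3-manifold. Suppose that
$b^+(P)\geq2$, that $H_1(P)=0$, and that $H^2(Z)\to H^2(K)\oplus H^2(P)$ is
injective. Let $\phi\in\TDiff(Z)$ be supported in $\Int K$ and act trivially on
$H_*(K)$. A characteristic class $c$ determines a fiberwise spin$^c$ structure on
the mapping torus of $\phi$. Its restriction to the mapping torus of $\phi|_K$
determines a class $\xi\in\HMhat_*(\partial K)$, and
\[
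\bigl\langle\xi,\HMarrow^*(P,c)(\check1)\bigr\rangle=
\begin{cases}\pm\FSW(\phi,c)&\text{if }d(c)=-1,\\ 0&\text{otherwise.}\end{cases}
\]
\end{thm}

Lin's formula is a sum over fiberwise spin$^c$ structures with prescribed
restrictions. The condition $H_1(P)=0$ makes the restriction to $S^1\times P$ a
pull-back, as he requires. The injectivity leaves at most one term in the sum.

\subsection{A substitute for the adjunction inequality}

\begin{pro}\label{pro: negative}
Let $Z=X_0\#2(\sss)$, where $X_0$ is simply-connected and closed with
$b^+(X_0)\geq2$. Let $\Sigma\subset Z$ be a surface whose class $\alpha$ lies in
$H_2(X_0)$ and has $\alpha^2<0$. Then there is a constant $B$ with the following
property. Suppose that $f\in\TDiff(Z)$ is the identity near $\Sigma$, and that
$\FSW(f,c)\neq0$ for some $c\in H^2(X_0)$ with $d(c)=-1$. Then $\FSW(f,c')\neq0$
for some $c'\in c+2\Z\alpha$ with $|c'\cdot\alpha|\leq B$.
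\end{pro}

\begin{proof}
Theorem~\ref{thm: Lin} does not apply to $f$ directly, since a neighborhood of
$\Sigma$ has $b^+=0$. We first replace $f$ by a commutator with small support.

\emph{Step 1: the commutator.} Let $\rho_1,\rho_2$ be the copies of $\rho$ on the
two summands $\sss$, and put $\phi=[f\rho_1f^{-1},\rho_2]$, where
$[x,y]=xyx^{-1}y^{-1}$. Since $\rho_1$ and $\rho_2$ commute,
$\phi=[[f,\rho_1],\rho_2]$. Each $\rho_i$ fixes $H^2(X_0)$ and reverses the
orientation of $H^+$. So by (F1) and (F2), taking the commutator with $\rho_i$
doubles the invariant at any class in $H^2(X_0)$. Thus
\begin{equation}\label{eq: four}
\FSW(\phi,c')=4\,\FSW(f,c')\qquad(c'\in H^2(X_0)).
\end{equation}

\emph{Step 2: its support.} Up to isotopy, $\rho_i$ is supported in an arbitrarily
small neighborhood of the wedge $\Gamma_i=S^2\vee S^2$ in the $i$-th summand. Put
$\Gamma_1\cup\Gamma_2$ in general position with respect to $\Sigma$, meeting it in
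$2m$ points. As $f$ is the identity near $\Sigma$, the set
$\Gamma=f(\Gamma_1)\cup\Gamma_2$ meets $\Sigma$ in the same points. After an
isotopy of $f$ away from $\Sigma$, it is a union of four spheres with transverse
double points. It is connected, since otherwise $\phi$ would be isotopic to the
identity, contrary to \eqref{eq: four}.

Each of the four spheres has algebraic intersection zero with $\Sigma$. So we can
tube $\Sigma$ along $m$ disjoint arcs in the spheres that avoid the double points.
This gives a surface $\Sigma'$ of class $\alpha$, disjoint from $\Gamma$, whose
genus $g(\Sigma)+m$ \emph{does not depend on $f$}. Let $K$ and $V$ be disjoint
regular neighborhoods of $\Gamma$ and $\Sigma'$. We may assume that $\phi$ is
supported in $\Int K$. Put
\[
P=Z\setminus\Int K,\qquad W=P\setminus\Int V,\qquad Y=-\partial V.
\]

The group $H_2(K)$ maps isomorphically onto the unimodular summand
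$H_2(2(\sss))$, and $H_1(K)$ is free. By duality, $H_1(P)=0$, the image of
$H_2(P)$ in $H_2(Z)$ is $H_2(X_0)$, and the image of $H_2(W)$ is the orthogonal
complement of $\alpha$ in $H_2(X_0)$. Hence $b^+(P)=b^+(W)=b^+(X_0)\geq2$, and
$H^2(Z)\to H^2(K)\oplus H^2(P)$ is injective. The map $\phi$ acts trivially on
$H_2(K)$, which injects into $H_2(Z)$, and on $H_1(K)$, which is carried by
$\partial K$. So Theorem~\ref{thm: Lin} applies to $\phi$. Since $\alpha^2\neq0$,
the map $H^1(V)\to H^1(Y)$ is onto, so (H1) applies to $P=W\cup V$. All of this
remains true after blowing up points of $V$.

\emph{Step 3: finite generation.} For a spin$^c$ structure $\frakt$ on $V$, put
$x_\frakt=\HMcheck^*(V,\frakt)(\check1)$. The restrictions $\frakt|_Y$ are torsion
and finite in number. By (H3), and because $\Z[U]$ is Noetherian, the submodule
spanned by all the $x_\frakt$ is finitely generated. It is therefore spanned by
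those with $|c_1(\frakt)\cdot\alpha|\leq B$, for some $B$. This constant depends
only on the disk bundle $V$, hence only on $g(\Sigma)+m$ and $\alpha^2$.

Put $c^{(j)}=c+2j\alpha$, and let $x_j$ be the element $x_\frakt$ for
$\frakt=c^{(j)}|_V$. These $\frakt$ are exactly the spin$^c$ structures on $V$
that agree with $c$ on $Y$. Projecting to the summand of $\HMcheck^*(Y)$ for
$c|_Y$, we see that $x_0$ is an integer combination of elements $U^kx_j$ with
$k\geq0$ and $|c^{(j)}\cdot\alpha|\leq B$.

The fiberwise spin$^c$ structures of the $c^{(j)}$ differ only on $S^1\times V$.
So the homomorphism
\[
\ell(x)=\bigl\langle\xi,\HMarrow^*(W,c)(x)\bigr\rangle
\]
is the same for all $j$. Blow up $k$ points of $V$, and apply
Theorem~\ref{thm: Lin} to $c^{(j)}+3E_1+\dots+3E_k$. By (H1), (H2) and
\eqref{eq: blowup},
\[
\ell(U^kx_j)=
\begin{cases}\pm\FSW(\phi,c^{(j)})&\text{if }d(c^{(j)})=2k-1,\\
0&\text{otherwise.}\end{cases}
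\]
By \eqref{eq: four}, $\ell(x_0)\neq0$. Hence $\ell(U^kx_j)\neq0$ for some $k$ and
some $j$ with $|c^{(j)}\cdot\alpha|\leq B$. By \eqref{eq: four} again,
$c'=c^{(j)}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main} for $\alpha^2<0$]
Keep $N\geq4$ and $X'\cong M\#\sss$ from Section~\ref{sec: proof}, and let $c$ and
$f_0$ be as in Proposition~\ref{pro: seed}. Write $X'=X_0\#2(\sss)$, where
$X_0=X\#(N-2)(\sss)$.

Every class in $H^2(X')$ can be moved into $H^2(X_0)$ by an isometry. To see this,
identify the sum of two hyperbolic planes with the integer $2\times2$ matrices,
with quadratic form $2\det$. Row and column operations are isometries, and they
make any matrix diagonal, that is, move it into the first plane. Apply this twice,
taking the first plane inside $H^2(X_0)$.

By Theorem~\ref{thm: Wall}, we may therefore choose the decomposition so that
$\alpha\in H_2(X_0)$. The orbit of $c$ also meets $H^2(X_0)$. By
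Lemma~\ref{lem: orbit} for $H^2(X_0)$, this orbit contains classes
$c_n\in H^2(X_0)$ with $|c_n\cdot\alpha|\to\infty$. We make these choices once for
each line $\Q\alpha$.

By (F3), there is $D$ such that $\FSW(f_0,c')=0$ whenever $d(c')>D$. Let
$G_D\subset G(X')$ be the common kernel of the $\FSW(-,c')$ with $d(c')>D$. It
contains all conjugates of $f_0$, by (F2). It is a direct summand of $G(X')$,
being the kernel of a homomorphism to a free abelian group. By
Proposition~\ref{pro: seed} and (F3), Lemma~\ref{lem: summand} applies to $G_D$
and $\lambda_n=\FSW(-,c_n)$. Let $\calZ(\alpha)$ be the resulting summand. It
depends only on the line $\Q\alpha$.

Let $\Sigma$ represent $\alpha$. Suppose that $z\in\calZ(\alpha)$ localizes to
$X'\setminus\Sigma$ and that $\lambda_n(z)\neq0$. Proposition~\ref{pro: negative}
gives $c'\in c_n+2\Z\alpha$ with $|c'\cdot\alpha|\leq B$ and $\FSW(z,c')\neq0$.
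Thus $d(c')\leq D$. The quantity $(x\cdot\alpha)^2-\alpha^2x^2$ is constant on
$c_n+2\Z\alpha$, so
\[
(c_n\cdot\alpha)^2=(c'\cdot\alpha)^2+4|\alpha^2|\bigl(d(c')+1\bigr)
\leq B^2+4|\alpha^2|(D+1).
\]
This bounds $n$ independently of $z$. By Lemma~\ref{lem: summand}, every subgroup
of $\calZ(\alpha)$ that localizes to $X'\setminus\Sigma$ has finite rank.
\end{proof}

\end{document}
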